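\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{eps}[definition]{Examples}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\GA}{\mathrm{GermAut}_{\cF}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\begin{center}
{\Large\bf Holonomy transformations by linear interpolation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Androulidakis and Zambon attached to each element of the holonomy groupoid of a singular foliation a holonomy transformation, that is, a class of germs of diffeomorphisms between slices. They proved that this gives a well-defined, injective morphism of groupoids. We give a short proof of their theorem from the axioms of a bi-submersion, the inverse function theorem and flows of vector fields. In suitable coordinates, the sections which define a holonomy transformation form a vector space, so any two of them can be compared along a straight line.
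\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Historical overview and motivations}

The holonomy groupoid of a regular foliation consists of germs of diffeomorphisms between transversals. For a singular foliation $(M,\cF)$, Androulidakis and Skandalis \cite{AS} built a holonomy groupoid $H$ in a different way, by gluing manifolds called bi-submersions. The link with transversals is the main theorem of Androulidakis and Zambon \cite[Thm.~2.7, Cor.~2.8, Thm.~2.20]{AZ}: given a slice $S_x$ at each point $x$, there is a \emph{well-defined, injective morphism of groupoids}
\[
\Phi\colon H\longrightarrow \bigcup_{x,y}\frac{\GA(S_x,S_y)}{\exp(I_x\cF_{S_x})}.
\]
To compute $\Phi(h)$, one represents $h$ by a point $u$ of a bi-submersion $(U,\bt,\bs)$ and takes the class of $\bt\circ b$, where $b\colon S_x\to U$ is a section of $\bs$ through $u$ with $\bt(b(S_x))\subset S_y$. We call such sections \emph{admissible}. The closest earlier work is the following.

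\begin{itemize}
\item In \cite[App.~A.1]{AZ}, independence of $b$ is proved by writing $U$ as a product of path-holonomy bi-submersions. Two admissible sections are extended to special bisections, and each of these is deformed to the zero bisection, one factor at a time. The two isotopies of $M$ are compared through a formula for the flow of a sum of vector fields, and the result is projected to the slice by means of the splitting theorem. The proof of injectivity uses the splitting theorem again, along with a criterion for the existence of morphisms of bi-submersions \cite[Cor.~2.11]{AS}.

\item Garmendia and Villatoro \cite{GV} attach holonomy transformations to paths of vector fields in $\cF$, and recover $H$ from them. Their holonomy map relies on \cite[Lemmas A.6 and A.8]{AZ}. Joshi and Villatoro \cite{JV} develop an analogue for Lie algebroids and Lie groupoids.

\item One can also work with germs of diffeomorphisms of $M$. Francis \cite[\S 2]{Fr} studies the germs carried by a single point of a bi-submersion. Laurent-Gengoux, Louis and Ryvkin \cite[\S 2.5]{LLR} describe $H$ by germs of flows, modulo inner symmetries with a ``very fixed point''.
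\end{itemize}

\subsection*{Main tools and overview of results}

We prove the whole theorem by working in an arbitrarily small neighborhood of $u$. Let $T(u)$ be the set of germs $\bt\circ b$ with $b$ admissible.

\begin{itemize}
\item In suitable coordinates, the admissible sections are the graphs of all germs $(S_x,x)\to(\R^m,0)$, and each of them induces an isomorphism of foliated slices (Lemmas \ref{lem:chart} and \ref{lem:aut}).

\item The segment between two admissible sections therefore gives an isotopy of slices. The sections agree at $x$, so the coefficients of its velocity vanish at the base point. It follows that $T(u)$ lies in one holonomy transformation, and lifting flows shows that it fills it (Prop.~\ref{prop:coset}).

\item If $T(u)$ and $T(u')$ meet, then flowing out from the two sections produces the graph of a morphism which sends $u$ to $u'$ (Lemma \ref{lem:graph}). This gives injectivity.
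\end{itemize}

The argument needs no splitting theorem, no bisections, no decomposition of $U$ into factors and no formula for the flow of a sum. It uses no result of \cite{AZ}, and from \cite{AS} only the facts needed to state the theorem. It applies to every bi-submersion, whether or not it belongs to the path-holonomy atlas.

Several ingredients are borrowed, although we prove them all. The submanifold $\bs^{-1}(S_x)\cap\bt^{-1}(S_y)$ appears in \cite[Lemma A.5]{AZ}, where it serves to construct a section inducing a diffeomorphism; here it also serves to compare sections. We lift flows as in \cite[Lemma 2.13]{AZ} and compose sections as in \cite[Cor.~2.8]{AZ}. Lemma \ref{lem:graph} is a version for slices of \cite[Prop.~2.10, Cor.~2.11]{AS}, and the idea of exponentiating vertical lifts comes from there. Differentiating a linear interpolation is the path method of Moser \cite{Mo}. We claim no priority for the general idea of joining two sections by a path, and we have not compared our argument line by line with those of \cite{Fr,JV,LLR}.

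\medskip
\noindent\textbf{Notation:} All maps are smooth. We write $(N,p)\to(N',p')$ for a germ at $p$ with value $p'$. A germ of vector field is said to lie in a module if it is the germ of an element of that module. For a map $g$ and a module $\mathcal E$ of vector fields on its target, $g^*\mathcal E$ is the set of finite sums $\sum_j a_j\,(X_j\circ g)$, with $X_j\in\mathcal E$ and $a_j$ functions on the domain of $g$. Time is denoted by $r$.

\section{Background material}

\subsection{Foliations}

A \emph{singular foliation} $\cF$ is a $C^\infty(M)$-module of compactly supported vector fields on $M$ which is involutive and locally finitely generated. The tangent space at $x$ to the leaf through $x$ is $F_x=\{X(x):X\in\cF\}$.

A \emph{slice} at $x$ is an embedded submanifold $S_x\ni x$ with $T_xS_x\oplus F_x=T_xM$. Restricting to $S_x$ the elements of $\cF$ tangent to it gives, near $x$, a singular foliation $\cF_{S_x}$ \cite[Prop.~1.10]{AS}. We write $\GA(S_x,S_y)$ for the set of germs of diffeomorphisms $\tau\colon(S_x,x)\to(S_y,y)$ with $\tau_*\cF_{S_x}=\cF_{S_y}$. By finite generation, it is enough to check this equality on germs of vector fields at the base points. We allow the two slices to differ even when $x=y$.

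\subsection{Holonomy groupoids}

For a submersion $p\colon U\to M$, let $p^{-1}(\cF)$ be the $C_c^\infty(U)$-span of the vector fields which are $p$-related to elements of $\cF$. A section of $\ker dp$ is called \emph{$p$-vertical}. The following definitions and facts are from \cite[\S\S 2--3]{AS}.

\begin{enumerate}
\item A \emph{bi-submersion} $(U,\bt,\bs)$ consists of two submersions $\bt,\bs\colon U\to M$ such that
\begin{equation}\label{eq:bisub}
\bs^{-1}(\cF)=\bt^{-1}(\cF)=C_c^\infty(U;\ker d\bs)+C_c^\infty(U;\ker d\bt).
\end{equation}
A \emph{morphism} to $(U',\bt',\bs')$ is a map $\mu\colon U\to U'$ with $\bs'\circ\mu=\bs$ and $\bt'\circ\mu=\bt$.

\item The \emph{inverse} $(U,\bs,\bt)$ is a bi-submersion. So is the \emph{composition} $U'\circ U=\{(v',v):\bs'(v')=\bt(v)\}$, with source $\bs(v)$ and target $\bt'(v')$.

\item Let $I_x$ be the ideal of functions vanishing at $x$, and let $X_1,\dots,X_n\in\cF$ give a basis of $\cF/I_x\cF$. The maps $\bs(z,\lambda)=z$ and $\bt(z,\lambda)=\exp(\sum\lambda_iX_i)(z)$ make a neighborhood of $(x,0)$ in $M\times\R^n$ into a bi-submersion, called a \emph{path-holonomy bi-submersion}. A family of these covering $M$ generates, under inverses and compositions, a \emph{path-holonomy atlas}.

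\item The \emph{holonomy groupoid} $H$ is the set of classes $[u]$ of points of the members of this atlas, where $[u]=[u']$ if and only if some morphism defined near $u$ sends $u$ to $u'$. Its product is $[u'][u]=[(u',u)]$ and its units are $1_x=[(x,0)]$. The set of elements with source $x$ and target $y$ is denoted by $H_x^y$.
\end{enumerate}

We use the axiom \eqref{eq:bisub} only through the next lemma.

\begin{lemma}\label{lem:basic}
Let $u$ be a point of a bi-submersion $(U,\bt,\bs)$. The following statements hold near $u$, and so do those obtained by exchanging $\bs$ and $\bt$.
\begin{enumerate}
\item[a)] If a vector field $V$ is $\bs$-related to an element of $\cF$, in particular if $V$ is $\bs$-vertical, then $d\bt(V)\in\bt^*\cF$.
\item[b)] For each $X\in\cF$ there is an $\bs$-vertical vector field $\widetilde X$ with $d\bt(\widetilde X)=X\circ\bt$.
\item[c)] $d\bt(\ker d_u\bs)=F_{\bt(u)}$.
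\end{enumerate}
\end{lemma}

\begin{proof}
In a), the germ of $V$ lies in $\bs^{-1}(\cF)=\bt^{-1}(\cF)$. For b), lift $X$ through the submersion $\bt$. By \eqref{eq:bisub} the lift is the sum of an $\bs$-vertical and a $\bt$-vertical vector field, and we keep the first summand. Evaluating a) and b) at $u$ gives c).
\end{proof}

\section{Holonomy transformations}

\subsection{Definitions}

Let $E_x=\exp(I_x\cF_{S_x})$ be the set of germs at $x$ of time-one flows of time-dependent vector fields in $I_x\cF_{S_x}$. These vector fields are the finite sums
\begin{equation}\label{eq:field}
\sum_j f_j(r,\cdot)\,Z_j,\qquad Z_j\in\cF_{S_x},\quad f_j(r,x)=0\ \text{ for all } r\in[0,1],
\end{equation}
with $f_j$ smooth near $[0,1]\times\{x\}$. This is the meaning of time dependence in \cite[proof of Lemma 2.13]{AZ} and in \cite{GV}. Any $\tau\in\GA(S_x,S_y)$ carries the vector fields \eqref{eq:field} bijectively to their counterparts on $S_y$, so
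\begin{equation}\label{eq:normal}
\tau\circ E_x=E_y\circ\tau .
\end{equation}
The set $E_x$ is a subgroup of $\GA(S_x,S_x)$. This is well known, and it will also follow from Prop.~\ref{prop:coset}, whose proof does not assume it.

\begin{definition}[{\cite[Def.~2.4]{AZ}}]
The cosets $\tau\circ E_x$, with $\tau\in\GA(S_x,S_y)$, are called \emph{holonomy transformations} from $x$ to $y$.
\end{definition}

By \eqref{eq:normal}, composition of germs makes the holonomy transformations into a groupoid.

\begin{definition}
Let $u$ be a point of a bi-submersion $(U,\bt,\bs)$, and let $S_x$, $S_y$ be slices at $x=\bs(u)$, $y=\bt(u)$. An \emph{admissible section} at $u$ is a germ $b\colon(S_x,x)\to(U,u)$ such that $\bs\circ b=\Id_{S_x}$ and $\bt\circ b$ takes values in $S_y$. We put
\[
T(u)=\{\bt\circ b : b\text{ is an admissible section at }u\}.
\]
\end{definition}

\subsection{The action on slices}

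\begin{thm}\label{thm:main}
Let $S_x$ and $S_y$ be slices at two points $x,y$ of one leaf. For $h=[u]\in H_x^y$, the set $T(u)$ is a holonomy transformation, and it depends only on $h$. In particular, admissible sections $b$ at $u$ exist, and
\[
\Phi_x^y\colon H_x^y\longrightarrow\frac{\GA(S_x,S_y)}{\exp(I_x\cF_{S_x})},\qquad [u]\longmapsto(\bt\circ b)\circ E_x
\]
is independent of the choices of $U$, $u$ and $b$.
\end{thm}

In the next three statements, $u$ is a point of an arbitrary bi-submersion $(U,\bt,\bs)$, and $S_x$, $S_y$ are slices at $x=\bs(u)$, $y=\bt(u)$.

\begin{lemma}\label{lem:chart}
Near $u$, the set $C=\bs^{-1}(S_x)\cap\bt^{-1}(S_y)$ is a submanifold. It has coordinates $(z,w)\in S_x\times\R^m$ in which $u=(x,0)$ and $\bs(z,w)=z$, and in which the map $\theta=\bt|_C\colon C\to S_y$ satisfies
\begin{equation}\label{eq:theta}
d\theta(D)\in\theta^*\cF_{S_y}\qquad\text{for } D=\partial_{w_l},\text{ and for } D=(Z,0)\text{ with } Z\in\cF_{S_x}.
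\end{equation}
\end{lemma}

\begin{proof}
Write $S_y$ as the zero set of a submersion $\rho\colon(M,y)\to(\R^k,0)$. Then $d_y\rho$ restricts to an isomorphism $F_y\to\R^k$. By Lemma \ref{lem:basic}~c), $d(\rho\circ\bt)$ maps $\ker d_u\bs$ onto $\R^k$, so $(\bs,\rho\circ\bt)$ is a submersion at $u$. Complete it to a germ of diffeomorphism
\[
(\bs,\ \rho\circ\bt,\ w)\colon(U,u)\longrightarrow\big(M\times\R^k\times\R^m,\ (x,0,0)\big).
\]
This identifies $C$ with $S_x\times\{0\}\times\R^m$.

Each $D$ in \eqref{eq:theta} is the restriction to $C$ of a vector field to which Lemma \ref{lem:basic}~a) applies: either $\partial_{w_l}$, or $(X,0,0)$ where $X\in\cF$ extends $Z$. Hence
\begin{equation}\label{eq:before}
d\theta(D)=\sum_j a_j\,(X_j\circ\theta),\qquad X_j\in\cF .
\end{equation}
It remains to make the $X_j$ tangent to $S_y$. Choose $N_1,\dots,N_k\in\cF$ whose values at $y$ form a basis of $F_y$. The matrix $(N_i(\rho_{i'}))$ is invertible near $y$, so after recombining the $N_i$ we may assume that it is the identity there. Then $P(\xi)=\xi-\sum_i d\rho_i(\xi)N_i$ is a bundle projection of $TM$ onto $\ker d\rho$ which maps $\cF$ into $\cF$. It fixes the left-hand side of \eqref{eq:before}, which is tangent to $S_y$. Applying $P$ to \eqref{eq:before} therefore replaces $X_j$ by $(PX_j)|_{S_y}\in\cF_{S_y}$.
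\end{proof}

In these coordinates, the admissible sections and the germs they induce are exactly
\begin{equation}\label{eq:graphs}
b(z)=(z,\beta(z)),\qquad\tau(z)=\theta(z,\beta(z)),\qquad\text{with }\beta\colon(S_x,x)\to(\R^m,0)\text{ arbitrary}.
\end{equation}

\begin{lemma}\label{lem:aut}
$T(u)$ is a non-empty subset of $\GA(S_x,S_y)$.
\end{lemma}

\begin{proof}
It is non-empty by \eqref{eq:graphs}. Let $\tau=\bt\circ b\in T(u)$. If $d_x\tau(\xi)=0$, then $db(\xi)\in\ker d_u\bt$, so $\xi=d\bs(db(\xi))$ lies in $F_x\cap T_xS_x=0$ by Lemma \ref{lem:basic}~c). Thus $\tau$ is an immersion, and $\dim S_x\le\dim S_y$. The inverse bi-submersion gives the opposite inequality, so $\tau$ is a germ of diffeomorphism.

For $Z\in\cF_{S_x}$, the chain rule and \eqref{eq:theta} give
\[
d\tau(Z)=d\theta(Z,0)\circ b+\sum_l Z(\beta^l)\,\big(d\theta(\partial_{w_l})\circ b\big)\ \in\ \tau^*\cF_{S_y}.
\]
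Hence $\tau_*\cF_{S_x}\subset\cF_{S_y}$. The section $b\circ\tau^{-1}$ is admissible for the inverse bi-submersion and induces $\tau^{-1}$, which gives the opposite inclusion.
\end{proof}

\begin{prop}\label{prop:coset}
For every $\tau_0\in T(u)$ we have $T(u)=E_y\circ\tau_0$.
\end{prop}

\begin{proof}
\emph{The inclusion $\subset$.} Let $\tau_0,\tau_1\in T(u)$ come from $\beta_0,\beta_1$ as in \eqref{eq:graphs}, and put
\[
\beta_r=(1-r)\beta_0+r\beta_1,\qquad\tau_r(z)=\theta(z,\beta_r(z)).
\]
Each $\tau_r$ lies in $T(u)$, so it is a germ of diffeomorphism by Lemma \ref{lem:aut}. Apply the inverse function theorem to $(r,z)\mapsto(r,\tau_r(z))$ along the compact segment $[0,1]\times\{x\}$. It shows that $\tau_r^{-1}(q)$ is defined and smooth for $(r,q)$ near $[0,1]\times\{y\}$.

By \eqref{eq:theta} we can write $d\theta(\partial_{w_l})=\sum_j a_{lj}\,(Z_j\circ\theta)$ with $Z_j\in\cF_{S_y}$. Then
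\[
\frac{\partial\tau_r}{\partial r}(z)=\sum_j c_j(r,z)\,Z_j(\tau_r(z)),\qquad
c_j(r,z)=\sum_l\big(\beta_1^l(z)-\beta_0^l(z)\big)\,a_{lj}(z,\beta_r(z)).
\]
So $\tau_r\circ\tau_0^{-1}$ is the flow of $\sum_j f_j(r,\cdot)Z_j$, where $f_j(r,q)=c_j(r,\tau_r^{-1}(q))$. Since $\beta_0(x)=\beta_1(x)$, we have $f_j(r,y)=c_j(r,x)=0$. Therefore $\tau_1\circ\tau_0^{-1}\in E_y$.

\emph{The inclusion $\supset$.} Let $\phi\in E_y$ be the time-one flow of $\sum_j f_j(r,\cdot)\,X_j|_{S_y}$, where the $X_j\in\cF$ are tangent to $S_y$ and $f_j(r,y)=0$. Extend the $f_j$ by a local retraction of $M$ onto $S_y$, and take lifts $\widetilde X_j$ as in Lemma \ref{lem:basic}~b). The time-dependent vector field
\[
\sum_j f_j(r,\bt(\cdot))\,\widetilde X_j
\]
vanishes at $u$, is $\bs$-vertical, and is $\bt$-related to $\sum_j f_j(r,\cdot)X_j$. So its time-one flow $\widetilde\phi$ is defined near $u$, fixes $u$, preserves $\bs$, and satisfies $\bt\circ\widetilde\phi=\phi\circ\bt$ on $\bt^{-1}(S_y)$. If $b_0$ is an admissible section inducing $\tau_0$, then $\widetilde\phi\circ b_0$ is an admissible section inducing $\phi\circ\tau_0$.
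\end{proof}

For $\phi\in E_y$, the proposition applied to $\tau_0$ and to $\phi\circ\tau_0$ gives $E_y\circ\phi=E_y$. As $\Id\in E_y$, this confirms that $E_y$ is a group. It lies in $\GA(S_y,S_y)$ by Lemma \ref{lem:aut}, since $E_y=T(u)\circ\tau_0^{-1}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:aut}, Prop.~\ref{prop:coset} and \eqref{eq:normal}, the set $T(u)$ is a holonomy transformation. Let $\mu$ be a morphism defined near $u$, with $\mu(u)=u'$. If $b$ is admissible at $u$, then $\mu\circ b$ is admissible at $u'$ and induces the same germ. So $T(u)\subset T(u')$, and these two cosets coincide.
\end{proof}

\begin{cor}\label{cor:morphism}
For any choice of slices $(S_x)_{x\in M}$, the maps $\Phi_x^y$ form a morphism $\Phi$ from $H$ to the groupoid of holonomy transformations.
\end{cor}

\begin{proof}
Let $(u',u)\in U'\circ U$. Let $b$ and $b'$ be admissible at $u$ and $u'$, inducing $\tau$ and $\tau'$. Then $z\mapsto\big(b'(\tau(z)),b(z)\big)$ is admissible at $(u',u)$ and induces $\tau'\circ\tau$.
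\end{proof}

\begin{eps}
Let $M=\R$, $U=\R^2$ and $\bs(z,\lambda)=z$.
\begin{enumerate}
\item[(i)] For the foliation generated by $z\partial_z$, take $\bt(z,\lambda)=e^\lambda z$ and $u=(0,\lambda_0)$. Then $T(u)$ consists of the germs $z\mapsto e^{\lambda_0+\beta(z)}z$ with $\beta(0)=0$. These are all the germs $(\R,0)\to(\R,0)$ with derivative $e^{\lambda_0}$ at the origin.

\item[(ii)] For the foliation generated by $\partial_z$, take $\bt(z,\lambda)=z+\lambda$ and $u=(0,0)$, as in \cite[Ex.~A.1]{AZ}. The sections $\lambda=0$ and $\lambda=-2z$ over $M$ induce $\Id$ and $-\Id$, while their midpoint induces a constant map. So linear interpolation fails for sections over open subsets of $M$. The degeneration is along the leaf, and Lemma \ref{lem:aut} shows that it cannot occur over a slice.
\end{enumerate}
\end{eps}

\subsection{Injectivity}

\begin{lemma}\label{lem:graph}
Let $u$ and $u'$ be points of bi-submersions $(U,\bt,\bs)$ and $(U',\bt',\bs')$, both with source $x$ and target $y$. If $T(u)\cap T(u')\neq\emptyset$, then some morphism defined near $u$ sends $u$ to $u'$.
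\end{lemma}

\begin{proof}
We must find a germ $(U,u)\to(U',u')$ whose graph lies in the set
\[
R=\{(v,v')\in U\times U' : \bs(v)=\bs'(v'),\ \bt(v)=\bt'(v')\}.
\]
By assumption there are admissible sections $b$ and $b'$ with $(b(z),b'(z))\in R$ for all $z\in S_x$ near $x$.

\medskip
\emph{Claim: Let $V$ be an $\bs$-vertical or $\bt$-vertical vector field near $u$. There is a vector field $\widehat V$ near $(u,u')$ in $U\times U'$ which projects to $V$ and whose local flow preserves $R$.}

\medskip
By symmetry we may take $V$ to be $\bs$-vertical. Using Lemma \ref{lem:basic}, write $d\bt(V)=\sum_j a_j\,(X_j\circ\bt)$ with $X_j\in\cF$, and choose $\bs'$-vertical vector fields $\widetilde X_j$ on $U'$ with $d\bt'(\widetilde X_j)=X_j\circ\bt'$. Put
\[
\widehat V(v,v')=\Big(V(v),\ \sum_j a_j(v)\,\widetilde X_j(v')\Big).
\]
Along an integral curve $(v(r),v'(r))$, both sources are constant. Both targets solve the same differential equation on $M$, namely $\dot q=\sum_j a_j(v(r))\,X_j(q)$. By uniqueness of solutions, an integral curve which starts in $R$ stays in $R$. This proves the claim.

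By Lemma \ref{lem:basic}~c), $d\bs$ maps $db(T_xS_x)+\ker d_u\bt$ onto $T_xS_x+F_x=T_xM$. Hence
\[
T_uU=db(T_xS_x)+\ker d_u\bt+\ker d_u\bs .
\]
So there are vector fields $V_1,\dots,V_p$, each $\bs$-vertical or $\bt$-vertical, whose values at $u$ form a basis of a complement of $db(T_xS_x)$. Define a germ $(g,g')\colon(\R^p\times S_x,(0,x))\to(U\times U',(u,u'))$ by
\[
(g,g')(r_1,\dots,r_p,z)=\exp(r_1\widehat V_1)\circ\dots\circ\exp(r_p\widehat V_p)\,\big(b(z),b'(z)\big).
\]
By the claim it takes values in $R$. The derivative of $g$ at $(0,x)$ sends $\partial_{r_i}$ to $V_i(u)$ and restricts to the injective map $db$ on $T_xS_x$, so it is invertible. The germ $g'\circ g^{-1}$ is the required morphism.
\end{proof}

\begin{thm}\label{thm:inj}
For every singular foliation and every choice of slices, the maps $\Phi_x^y$ are injective. Hence so is $\Phi$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, the equality $\Phi_x^y[u]=\Phi_x^y[u']$ means that $T(u)=T(u')$. This set is non-empty, so $[u]=[u']$ by Lemma \ref{lem:graph}.
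\end{proof}

\begin{remark}
None of these proofs uses the special form of path-holonomy bi-submersions. Theorem \ref{thm:main}, Cor.~\ref{cor:morphism} and Theorem \ref{thm:inj} therefore hold for the groupoid of any atlas in the sense of \cite[\S 3]{AS}. In that case $x$ and $y$ may lie in different leaves.
\end{remark}

\appendix
\section{Appendix: changing transversals}

The proofs above are complete without this appendix. We add it to show that they also give the independence of slices stated in \cite[Lemma 2.12]{AZ}. Write $\Phi(h;S_x,S_y)$ for $\Phi_x^y(h)$ computed with the indicated slices. Define $\exp(I_x\cF)$ as in \eqref{eq:field}, with $(M,\cF)$ in place of $(S_x,\cF_{S_x})$.

\begin{prop}
Let $h\in H_x^y$, let $S_x,S_x'$ be slices at $x$, and let $S_y,S_y'$ be slices at $y$. Then
\[
\Phi(h;S_x',S_y')=\Phi(1_y;S_y,S_y')\circ\Phi(h;S_x,S_y)\circ\Phi(1_x;S_x',S_x).
\]
If $\psi\in\exp(I_x\cF)$ maps $S_x'$ to $S_x$, then $\psi|_{S_x'}$ represents $\Phi(1_x;S_x',S_x)$.
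\end{prop}

\begin{proof}
The proof of Cor.~\ref{cor:morphism} works for any three slices, whether or not their base points are distinct. Applying it twice to $h=1_y\,h\,1_x$ gives the formula.

Represent $1_x$ by the point $(x,0)$ of a path-holonomy bi-submersion. As in the second half of the proof of Prop.~\ref{prop:coset}, lift $\psi$ to a germ $\widetilde\psi$ which fixes $(x,0)$ and satisfies $\bs\circ\widetilde\psi=\bs$ and $\bt\circ\widetilde\psi=\psi\circ\bt$. Then $z\mapsto\widetilde\psi(z,0)$ is an admissible section over $S_x'$ which induces $\psi|_{S_x'}$.
\end{proof}

\end{document}
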